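\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\nor}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
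\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title[Reproducing groups with open orbits]{Reproducing subgroups of $Sp(d,\R)$ with open orbits:\\ multiplicities and admissible vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, in every dimension, all the connected algebraic subgroups $G$ of $Sp(d,\R)$ on which the metaplectic representation is a finite sum of square integrable irreducible representations. They are the groups that have open orbits in phase space, all with compact stabilizers. For each of them we read off the irreducible decomposition from the fibers of the moment map, and we describe the admissible vectors by finitely many Calder\'on equations, one for each $G$-orbit of pairs of points with the same moment. These equations always have smooth solutions with compact support. No solvability or triangularity is assumed.
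\end{abstract}

\subjclass[2020]{Primary: 42C40, 22E45, 43A65}
\maketitle

\section{Introduction}

In this paper we study the restriction $U$ of the metaplectic representation to a connected algebraic subgroup $G$ of $Sp(d,\R)$. We ask for the admissible vectors, that is, the functions $\eta\in L^2(\R^d)$ for which
\begin{equation}\label{RF}
\nor{f}^2=\int_G\abs{\scal{f}{U_g\eta}}^2\,dg,\qquad f\in L^2(\R^d).
\end{equation}
When they exist, $G$ is called reproducing. Alberti, De Mari, De Vito and Mantovani \cite{ADDM} computed them, one group at a time, for a class of block triangular subgroups of $Sp(2,\R)$. The four dimensional groups of their list include shearlets, directional wavelets and products of wavelets. For these groups admissibility amounts to finitely many real equations, respectively $8$, $2$, $16$ and $4$ for the entries (4D.1)--(4D.4), because $U$ has finitely many irreducible summands.

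We determine all the algebraic groups that behave in this way, for every $d$. By Theorem~\ref{main}, $G$ is reproducing and $U$ is a finite sum of irreducibles if and only if $G$ has open orbits in $\R^{2d}$ and their stabilizers are compact.

Our main result is the description of $U$ and of its admissible vectors for these groups, in Theorem~\ref{calderon}. Let $\Phi:\R^{2d}\to\fg^*$ be the moment map. Over a generic point $y$ of its image it has a finite fiber, which is permuted by the stabilizer $G_y$. We prove that the multiplicities in $U$ are those of the resulting monomial projective representations of the groups $G_y$. Consequently the commutant of $U$ has dimension
\[
c(G)=\text{the number of $G$-orbits of pairs $(z,z')$ in open orbits with }\Phi(z)=\Phi(z'),
\]
and it suffices to test the reproducing formula on $c(G)$ explicit pairs of Gaussians. The four numbers above are values of $c(G)$. We also construct admissible vectors in $C_c^\infty(\R^d)$ whose kernels decay on $G$ at any prescribed polynomial rate. An example with $d=6$ shows that the groups in question need not be triangular modulo compact factors, contrary to a conjecture in \cite{ABDD}.

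The closest earlier results concern special classes of groups. For $\R^d\rtimes H$, the criterion by open dual orbits with compact stabilizers is due to Bernier and Taylor \cite{BT} and to F\"uhr \cite{F96}; vanishing moments for such groups are studied in \cite{F16,FR}. Calder\'on equations for triangular groups $\Sigma\rtimes H$ are given in \cite{DD,CT}, and a criterion by the Wigner distribution, under a boundedness hypothesis, in \cite{CDNT}. For exponential solvable groups, multiplicities of restrictions are given by Fujiwara's theorem \cite{Fuj}. The general admissibility criteria of \cite{DM,F05} take the decomposition of $U$ as an input. Our multiplicity formula is an instance of the principle that quantization commutes with reduction \cite{GS}, which Duflo has proposed for restrictions of discrete series (see \cite{LOY}). We do not treat groups without open orbits, nor non-algebraic groups.

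The paper has four more sections. Section~\ref{notation} collects notation and standard facts. In Section~\ref{moments} we construct differential operators that force the decay of matrix coefficients. In Section~\ref{tangent} we introduce the \emph{tangent representation}, a finite sum of Schr\"odinger representations, and prove that it has the same commutant as $U$ (Theorem~\ref{iso}). Section~\ref{AV} contains the classification, the equations for the admissible vectors and the examples.

\section{Notation and known results}\label{notation}

\subsection{Notation}
We refer to \cite{Fol} for the following facts. For $z=(x,\xi)\in\R^{2d}$ put
\[
\omega(z,z')=\xi\cdot x'-x\cdot\xi',\qquad \rho(z)f(v)=e^{2\pi i\xi\cdot v-\pi ix\cdot\xi}f(v-x),
\]
so that $\rho(z)\rho(z')=e^{\pi i\omega(z,z')}\rho(z+z')$. Let $\mu$ be the metaplectic representation, $\Op(a)$ the operator with Weyl symbol $a$, $W_f$ the Wigner distribution of $f$, and $\varphi(v)=2^{d/4}e^{-\pi\abs v^2}$. Then
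\begin{gather*}
\mu_g\rho(z)\mu_g^{-1}=\rho(gz),\quad \mu_g\Op(a)\mu_g^{-1}=\Op(a\circ g^{-1}),\quad \rho(z)^{-1}\Op(a)\rho(z)=\Op(a(\cdot+z)),\\
\scal{\Op(a)f}{f}=\int aW_f,\qquad \abs{\scal f\eta}^2=\int W_fW_\eta,
\end{gather*}
and
\begin{equation}\label{moyal}
\int_{\R^{2d}}\scal{f}{\rho(z)\eta'}\rho(z)\eta\,dz=\scal{\eta}{\eta'}f.
\end{equation}

Let $\cA$ be the algebra of differential operators with polynomial coefficients, and $\cA_j$ the subspace of those whose symbol has degree at most $j$. The homogeneous part of top degree is the \emph{leading symbol}. The algebra $\cA$ is a Noetherian domain, and $Sp(d,\C)$ acts on it by the automorphisms $g\cdot\Op(a)=\Op(a\circ g^{-1})$. Since $\dim\cA_j=\binom{j+2d}{2d}$, a nonzero right ideal meets $\cA_j$ in a subspace of codimension $O(j^{2d-1})$. In particular, a finite intersection of nonzero right ideals is nonzero.

Put $\Lambda=\Op(1+\abs z^2)$ and $\nor f_s=\nor{\Lambda^{s/2}f}$. The corresponding Hilbert spaces $Q^s$ have the Schwartz space $\cS$ as their intersection. Elements of $\cA_r$ map $Q^{s+r}$ to $Q^s$, and for integers $s\ge0$
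\[
\nor{\mu_gf}_s\le C\nor g^s\nor f_s,\qquad \nor{\rho(z)f}_s\le C(1+\abs z)^s\nor f_s .
\]
We write $O(t^{-\infty})$ for a quantity that is $O(t^{-K})$ for every $K$, as $t\to+\infty$.

\subsection{Reproducing groups}
Throughout, $G$ is the identity component of an algebraic subgroup of $Sp(d,\R)$, with Lie algebra $\fg$ and left Haar measure $dg$. The restriction $U$ of $\mu$ to $G$ is a representation of a double cover, which we do not distinguish from $G$. Its commutant is denoted by $\cM$.

The voice transform is $V_\eta f(g)=\scal{f}{U_g\eta}$. We call $\eta$ a \emph{Bessel vector} if $V_\eta$ is bounded from $L^2(\R^d)$ to $L^2(G)$. Bessel vectors form an invariant subspace, and the Schur test applied to $V_\eta V_\eta^*$ gives
\begin{equation}\label{schur}
\nor{V_\eta}^2\le\int_G\abs{\scal{\eta}{U_g\eta}}\,dg.
\end{equation}
For Bessel vectors $\eta,\eta'$ we put
\[
E(\eta,\eta')=V_\eta^*V_{\eta'}=\int_G\scal{\,\cdot\,}{U_g\eta'}U_g\eta\,dg\ \in\cM .
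\]
Thus $\eta$ is admissible if and only if $E(\eta,\eta)=I$. Since the Haar measure of $\{g\in G:\nor g\le R\}$ grows polynomially in $R$, the function $\nor g^{-m}$ is integrable for large $m$.

\subsection{The moment map}
Define $\Phi:\R^{2d}\to\fg^*$ by
\[
\scal{\Phi(z)}{Y}=\Phi_Y(z)=\tfrac12\,\omega(Yz,z).
\]
Then $U_{\exp Y}=e^{2\pi i\widehat Y}$, where $\widehat Y=\Op(\Phi_Y)$. The map $\Phi$ is equivariant for the coadjoint action, which we write $y\mapsto gy$, and
\begin{equation}\label{KKS}
d(\Phi_Y)_z=\omega(Yz,\cdot),\qquad \omega(Yz,Y'z)=\scal{\Phi(z)}{[Y,Y']}.
\end{equation}
Let $\Omega=\{z:\fg z=\R^{2d}\}$ be the union of the open orbits. It is a Zariski open cone. If it is not empty, it has full measure, and its finitely many connected components are the open orbits.

Let $y\in\Phi(\Omega)$ and $F_y=\Phi^{-1}(y)$. By \eqref{KKS}, $F_y$ lies in $\Omega$ and is discrete. Being algebraic, it is finite. Again by \eqref{KKS}, $\fg_z=\fg_y$ for $z\in F_y$, and for $z,z'\in F_y$ the rule
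\[
\kappa_{z'z}(Yz)=Yz',\qquad Y\in\fg,
\]
defines an element $\kappa_{z'z}\in Sp(d,\R)$. We fix a finite set $\cY$ of representatives for the coadjoint orbits in $\Phi(\Omega)$, and put $F=\bigcup_{y\in\cY}F_y$. The set $F$ meets every open orbit, and $c(G)$ is the total number of $G_y$-orbits in the sets $F_y\times F_y$, $y\in\cY$.

The following hypothesis is in force in Sections~\ref{moments} and~\ref{tangent}, except in Lemmas~\ref{regularity} and~\ref{proper}. It implies that $G_y$ is compact for $y\in\cY$.

\begin{ass}\label{H}
The set $\Omega$ is not empty, and $G_z$ is compact for every $z\in\Omega$.
\end{ass}

\subsection{Algebraic groups}\label{alg}
We use the following classical results \cite{Mo55,Mo56,PV}. A real or complex algebraic group is a semidirect product $N\rtimes L$ of its unipotent radical and a reductive Levi factor, and every reductive subgroup is conjugate into $L$. If $L\subset Sp(d,\R)$, then after conjugation $L=K\exp(\fa)K$, where $K$ consists of orthogonal matrices and $\fa$ is an abelian space of symmetric matrices. The quotient of a complex linear algebraic group by a reductive subgroup is affine, and the complement of a proper affine open subset of $\C^n$ is a hypersurface. Finally, if a connected algebraic group acting linearly on $\C^n$ has no open orbit, it has two linearly independent polynomial semi-invariants with the same character. This last fact follows from Rosenlicht's theorem.

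\section{Vanishing moments}\label{moments}

Let $\cU\subset\cA$ be the unital subalgebra generated by the operators $\widehat Y$, $Y\in\fg$. It acts on the smooth vectors of $U$, where it commutes with $\cM$. The proofs in this section compare rates of growth, in the style of the Gelfand--Kirillov dimension.

\begin{lemma}\label{regularity}
Suppose that $\Omega$ is not empty.
\begin{enumerate}[(i)]
\item Every nonzero right ideal of $\cA$ contains a nonzero element of $\cU$.
\item For every $s$ there are $u,u_1,\dots,u_k\in\cU$, with $u\neq0$, such that $\nor{u\psi}_s\le C\sum_i\nor{u_i\psi}$ for all smooth vectors $\psi$ of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{KKS}, there are $2d$ algebraically independent polynomials among the $\Phi_Y$. Hence $\dim(\cU\cap\cA_j)\ge cj^{2d}$ for some $c>0$, and (i) follows.

The same bound limits the number of nonzero summands in a direct sum $b_1\cU\oplus\dots\oplus b_k\cU\subset\cA$. Choose such a sum with $k$ maximal, and let $r$ bound the degrees of the $b_i$. By maximality, for every $n$ there is a relation $\Lambda^nu=\sum b_iu_i$ with $u,u_i\in\cU$ and $u\ne0$. Therefore $\nor{u\psi}_{2n-r}\le C\sum\nor{u_i\psi}$.
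\end{proof}

\begin{prop}\label{decay}
For every $m$ there are $s$ and a nonzero $D_0\in\cU$ such that
\[
\abs{\scal{D_0f}{U_gD_0\eta}}\le C\nor f_s\nor\eta_s\nor g^{-m},\qquad f,\eta\in Q^s,\ g\in G.
\]
\end{prop}

\begin{proof}
Write $G=N\rtimes L$ and $L=K\exp(\fa)K$ as in Section~\ref{alg}, and use bold letters for complex Zariski closures. The group $\mathbf G$ has an open orbit $\mathbf O\subset\C^{2d}$, whose set of real points is $\Omega$. The stabilizer of a real point has a compact group of real points, so it is reductive. Hence $\mathbf O$ is affine, and $\mathbf O=\{q\ne0\}$ for a semi-invariant polynomial $q$.

Choose $z_*\in\mathbf O$ with stabilizer in $\mathbf L$. Then $(n,w)\mapsto nw$ is an isomorphism $\mathbf N\times\mathbf Lz_*\to\mathbf O$, and $\mathbf Lz_*$ is an affine variety with coordinate ring $\C[z]^N[1/q]$. Let $n(z)$ denote the $\mathbf N$-component of $z\in\mathbf O$.

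\smallskip
\emph{Decay along $N$.} Let $\mathbb V=(\C^{2d})^{\otimes2m}$. Call $P\in\mathbb V\otimes\cA$ a covariant if $(n\otimes U_n)P=PU_n$ for all $n\in N$. Let $\mathcal C$ be the right $\cA$-module generated by the covariants. It is stable under $L$.

For large $k$, the matrix $q(z)^kn(z)^{\otimes2m}$ is polynomial and generically invertible. Its columns, and their homogeneous components, satisfy $P(nz)=nP(z)$. Hence there are $\dim\mathbb V$ covariants $P_i$ whose symbols are homogeneous and linearly independent over $\C[z]$. Comparing top degrees, we see that $(a_i)\mapsto\sum P_ia_i$ is injective. So $\mathcal C$ meets $\mathbb V\otimes\cA_j$ in a subspace of codimension $O(j^{2d-1})$, and the $L$-stable right ideal
\[
\mathfrak b=\{D\in\cA:\mathbb V\otimes D\subset\mathcal C\}
\]
is nonzero. Let $D_1,\dots,D_e$ be a basis of a finite dimensional $L$-stable subspace that generates $\mathfrak b$.

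If $v\otimes D_i=\sum Pa$, with $P$ covariants and $a\in\cA$, then $nv\otimes U_nD_i=\sum PU_na$. Letting $v$ run over a basis of $\mathbb V$ we obtain, for some $s$,
\[
\nor n^{2m}\abs{\scal{f}{U_nD_i\eta}}\le C\nor f_s\nor\eta_s .
\]
For $D=\sum D_ia_i\in\mathfrak b$ and $l\in L$ we have $U_lD=\sum(l\cdot D_i)U_la_i$. Hence there is an exponent $k_0$, \emph{independent of $D$}, such that
\begin{equation}\label{decN}
\abs{\scal{Df}{U_{nl}D\eta}}\le C\nor f_{s'}\nor\eta_{s'}\nor n^{-2m}\nor l^{k_0},\qquad D\in\mathfrak b,
\end{equation}
where $C$ and $s'$ depend on $D$.

\smallskip
\emph{Decay along $L$.} We say that $b$ has weight $\lambda\in\fa^*$ if $\exp(Y)\cdot b=e^{\lambda(Y)}b$ for all $Y\in\fa$. For $0\ne Y\in\fa$, let $Z_Y\subset\C^{2d}$ be the common zero set of the $N$-invariant polynomials having a weight $\lambda$ with $\lambda(Y)>0$. We claim that $q$ vanishes on $Z_Y$ or on $Z_{-Y}$.

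This is clear unless the weight of $q$ vanishes at $Y$. In that case, suppose that $Z_Y$ meets $\mathbf O$. Then it contains a point $w\in\mathbf Lz_*$, and all the functions in $\C[z]^N[1/q]$ of weight $\lambda$ with $\lambda(Y)>0$ vanish at $w$. So $\exp(-tY)w$ converges in $\mathbf Lz_*$ as $t\to+\infty$, and the limit is killed by $Y$. But the real kernel of $Y$ is disjoint from $\Omega$ by Assumption~\ref{H}, so $q$ vanishes on the complex kernel too. This contradiction proves the claim.

Put $M=k_0+2m$. Fix $Y_0\in\fa$ of operator norm one, and a sign $\epsilon$ such that $q$ vanishes on $Z_{\epsilon Y_0}$. Let $\mathfrak j$ be the right ideal generated by the $N$-invariant elements of $\cA$ of weight $\lambda$ with $\lambda(\epsilon Y_0)\ge M+1$. It is stable under the parabolic subgroup $\mathbf P\subset\mathbf L$ on whose Lie algebra $\operatorname{ad}(\epsilon Y_0)$ has nonnegative eigenvalues. The ideal $\mathfrak j_0\subset\C[z]$ of its leading symbols contains a power of $q$. We show that
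\begin{equation}\label{core}
\bigcap_{l\in\mathbf L}l\cdot\mathfrak j\ne0 .
\end{equation}

For a $\mathbf P$-module $W$, let $\Ind W$ be the space of regular maps $\psi:\mathbf L\to W$ with $\psi(lp)=p^{-1}\psi(l)$. The space $\Ind(\C[z]/\mathfrak j_0)$ is the ring of regular functions on a closed subscheme of $\mathbf L/\mathbf P\times\C^{2d}$. Since $\mathbf L/\mathbf P$ is projective, it is a finitely generated graded $\C[z]$-module. It is killed by a power of $q$, so its part of degree at most $j$ has dimension $O(j^{2d-1})$. As $\Ind$ is left exact, the same bound holds for $\Ind(\cA_j/(\mathfrak j\cap\cA_j))$. The linear map that sends $D\in\cA_j$ to the function $l\mapsto l^{-1}\cdot D \bmod\mathfrak j$ therefore has a nonzero kernel for large $j$. This proves \eqref{core}.

Finitely many $N$-invariant elements $b_i$, of weights $\lambda_i$, generate $\mathfrak j$, and $\lambda_i(\epsilon Y)\ge M\nor Y$ for $Y$ in a conic neighborhood of $Y_0$. For such $Y$ and for $n\in N$,
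\[
U_{n\exp Y}\,b_i=e^{\lambda_i(Y)}\,b_i\,U_{n\exp Y}.
\]
Moving $b_i$ to the other side of the scalar product, we thus gain a factor $e^{-M\nor Y}$. If $\epsilon=1$ this applies to $\scal{b_if}{U_{n\exp Y}\eta}$, and if $\epsilon=-1$ to $\scal{f}{U_{n\exp Y}b_i\eta}$.

Cover the unit sphere of $\fa$ by finitely many such neighborhoods, and let $\mathfrak c\neq0$ be the intersection of the corresponding ideals \eqref{core}. Write $nl=kn'\exp(Y)k'$ with $k,k'\in K$ and $n'\in N$, so that $\nor l=e^{\nor Y}$. If $D\in\mathfrak c$, its $K$-translates form a bounded subset of a finite dimensional subspace of each of the ideals $\mathfrak j$. Hence
\begin{equation}\label{decL}
\abs{\scal{Df}{U_{nl}D\eta}}\le C\nor f_{s'}\nor\eta_{s'}\nor l^{-M},\qquad D\in\mathfrak c .
\end{equation}
By Lemma~\ref{regularity} there is a nonzero $D_0\in\mathfrak b\cap\mathfrak c\cap\cU$. The geometric mean of \eqref{decN} and \eqref{decL} is the required estimate.
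\end{proof}

\begin{prop}\label{finite}
\begin{enumerate}[(i)]
\item For every $m$ there are $s$ and $D\in\cU$, whose leading symbol has no zero on $F$, such that
\begin{equation}\label{star}
\abs{\scal{TDf}{U_gD\eta}}\le C\nor T\nor f_s\nor\eta_s\nor g^{-m},\qquad T\in\cM,\ f,\eta\in\cS .
\end{equation}
\item The algebra $\cM$ is finite dimensional.
\item If $T\in\cM$ and the Weyl symbol of $T^*T$ vanishes on $\Omega$, then $T=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $m$ large. Let $D_0$ and $s\ge\deg D_0$ be as in Proposition~\ref{decay}, and put $s_1=s+2d+1$. By \eqref{schur}, $\nor{V_{D_0\eta}}\le C\nor\eta_s$. For an operator $B$, write $\nor B_{[a]}=\nor{\Lambda^{a/2}B\Lambda^{a/2}}$. Expanding $B$ in Hermite functions, we see that the weak integral
\[
\mathbb E(B)=\int_GU_gD_0BD_0^*U_g^{-1}\,dg
\]
converges absolutely if $\nor B_{[s_1]}$ is finite, and that $\nor{\mathbb E(B)}\le C\nor B_{[s_1]}$.

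Take $u$ from Lemma~\ref{regularity} for the exponent $2s_1$, and put $D=D_0u$. Since $\cM$ commutes with $\cU$, there is $s_2$ such that
\begin{equation}\label{Tu}
\nor{Tuf}_{2s_1}\le C\nor T\nor f_{s_2},\qquad TDf=D_0Tuf,\qquad T\in\cM,\ f\in\cS .
\end{equation}
This gives \eqref{star}, with a larger $s$. The same estimate holds for every $G$-translate of $D$, and the leading symbol of a generic translate has no zero on the finite set $F\subset\Omega$. So (i) is proved.

Next we write the identity as an average. Let $D=D_0u$ have degree $r$ and leading symbol $p$. For each open orbit $O_j$ choose $0\le\chi_j\in C_c^\infty(O_j)$ with $p\chi_j\neq0$. The symbol $a_{j,t}$ of $D\Op(\chi_j(\cdot/t))D^*$ is supported in $t\operatorname{supp}\chi_j\subset O_j$, and
\[
a_{j,t}(tz)=t^{2r}\bigl(\abs{p(z)}^2\chi_j(z)+O(1/t)\bigr).
\]
Since stabilizers are compact, $\int_G\abs{a_{j,t}(g^{-1}z)}\,dg$ is a bounded function of $z$. The function $\int_Ga_{j,t}(g^{-1}z)\,dg$ vanishes off $O_j$, and on $O_j$ it is a constant $c_{j,t}=t^{2r}(c_j+o(1))$ with $c_j>0$. For large $t$ put
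\[
B_t=\sum_jc_{j,t}^{-1}\,u\Op(\chi_j(\cdot/t))u^* .
\]
By Fubini's theorem, $\scal{\mathbb E(B_t)f}{f}=\int_\Omega W_f=\nor f^2$ for $f\in\cS$. Thus $\mathbb E(B_t)=I$, and $T=\mathbb E(TB_t)$ for every $T\in\cM$. Together with \eqref{Tu} this yields, for some exponent $a$,
\begin{equation}\label{twobounds}
\nor T\le C\nor{TB_t}_{[s_1]},\qquad \nor{TB_t}_{[2s_1]}\le Ct^a\nor T .
\end{equation}
Since $\Lambda^{-1}$ is compact, a set that is bounded for $\nor\cdot_{[2s_1]}$ is totally bounded for $\nor\cdot_{[s_1]}$. Fixing $t$, we conclude that the unit ball of $\cM$ is totally bounded. This proves (ii).

Finally, $\nor{TB_t}^2\le\operatorname{tr}(T^*TB_tB_t^*)$, and this trace is the pairing of the symbols of $T^*T$ and of $B_tB_t^*$. By the semiclassical expansion of the Weyl product \cite[Chapter~4]{Zw}, with parameter $t^{-2}$, the second symbol is the sum of a function in $C_c^\infty(\Omega)$ and a term that is $O(t^{-\infty})$ in $\cS$. Under the hypothesis of (iii) we get $\nor{TB_t}=O(t^{-\infty})$. Now \eqref{twobounds} and the interpolation inequality $\nor B_{[s_1]}^2\le\nor B\,\nor B_{[2s_1]}$ give $T=0$.
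\end{proof}

\section{The tangent representation}\label{tangent}

We now observe $U$ near the points $tz$, with $z\in F$ and $t$ large. The use of vectors localized near a large coadjoint point is inspired by the microlocal orbit method of \cite{NV}.

\begin{definition}
For $y\in\cY$ let $\cK_y=\bigoplus_{z\in F_y}L^2(\R^d)$. The \emph{tangent representation} at $y$ consists of the operators on $\cK_y$ given by
\[
(R(Y)f)_z=\rho(Yz)f_z,\quad Y\in\fg,\qquad\qquad (R(h)f)_{hz}=U_hf_z,\quad h\in G_y .
\]
Its commutant is denoted by $\cN_y$. We put $\cK=\bigoplus_y\cK_y$ and $\cN=\bigoplus_y\cN_y$. We write $\cK_y^\infty$ and $\cK^\infty$ for the subspaces of vectors whose components are in $\cS$.
\end{definition}

\begin{prop}\label{structure}
There is a projective representation $\tau_y$ of the finite group $G_y/G_y^0$ on $\C^{F_y}$, by monomial matrices that permute the coordinates as $G_y$ permutes $F_y$, such that $\cN_y$ is isomorphic to the commutant of $\tau_y$. The $(z',z)$ block of an element of $\cN_y$ is a multiple of $\mu_{\kappa_{z'z}}$. These multiples, taken for one pair in each $G_y$-orbit, are linear coordinates on $\cN_y$. In particular $\dim\cN=c(G)$.
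\end{prop}

\begin{proof}
Since $\fg z=\R^{2d}$ and $\rho$ is irreducible, an operator commutes with all the $R(Y)$ if and only if each block $(z',z)$ lies in the line $\C\mu_{\kappa_{z'z}}$. Such operators form an algebra isomorphic to $\operatorname{End}(\C^{F_y})$. Conjugation by $R(h)$ is an automorphism of this algebra which sends the line $(z',z)$ to the line $(hz',hz)$. This defines $\tau_y$ on $G_y$.

It remains to check that if $h$ fixes $z$ and $z'$, then it acts trivially on their line. In that case $\kappa_{z'z}$ commutes with $h$. As $h$ lies in a compact group, its centralizer in $Sp(d,\R)$ is a product of groups $U(p,q)$ and $Sp(n,\R)$, and so it is connected. The commutator of $\mu_h$ and $\mu_\kappa$ is a sign depending continuously on $\kappa$ in the centralizer, hence it is $1$.
\end{proof}

The next lemma is known for semisimple groups \cite{We}. We prove it by the classical induction on abelian ideals, as used in \cite{Du}.

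\begin{lemma}\label{proper}
Let $y,y'\in\fg^*$ have compact stabilizers. If $y_n\to y'$ and $g_ny_n\to y$, then the sequence $(g_n)$ is bounded in $G$.
\end{lemma}

\begin{proof}
We prove a more general statement by induction on $\dim G$. Let $G$ be any open subgroup of a real linear algebraic group. Let $Z$ be a central unipotent subgroup of dimension at most one, and $\chi_0$ a linear form on its Lie algebra $\fz$, nonzero if $\fz\neq0$. Suppose that all the forms under consideration restrict to $\chi_0$, and that $G_y/Z$ and $G_{y'}/Z$ are compact. We claim that $(g_n)$ is bounded modulo $Z$. Write $G=N\rtimes L$.

Suppose first that $\fn$ contains a $G$-stable abelian ideal $\mathfrak e\supsetneq\fz$, and let $A=\exp\mathfrak e$. Compactness gives $\mathfrak e\cap\fg_y=\fz$. This means that the $G$-orbit of $\chi=y|_{\mathfrak e}$ is open among the extensions of $\chi_0$ to $\mathfrak e$. In particular $\chi\neq0$. The orbit of $y'|_{\mathfrak e}$ is open too, so the two orbits coincide. After translating $y'$, and multiplying $g_n$ on both sides by convergent sequences, we may assume that $y'$, $y_n$ and $g_ny_n$ all restrict to $\chi$. Then $g_n$ belongs to $H=G_\chi$, and $\dim H<\dim G$.

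The element $\exp X\in A$ acts on the extensions of $\chi$ to $\fg$ as the translation by $-\chi([X,\cdot])$. This defines an injective map $\mathfrak e/\fz\to\fh^\perp$, which is bijective by dimension. So the stabilizer of $y|_\fh$ in $H$ is $G_yA$, and similarly for $y'$. Apply the inductive hypothesis to $H/\exp(\ker\chi)$, with the image of $A$ as central subgroup. We get $g_n=k_na_n$, with $(k_n)$ bounded and $a_n\in A$. Since $(a_ny_n)$ is bounded, $(a_n)$ is bounded modulo $Z$.

Suppose next that there is no such $\mathfrak e$. Then the center of $\fn$ is $\fz$. Also $[\fn,\fn]\subset\fz$: otherwise the last term of the lower central series not contained in $\fz$, added to $\fz$, would be such an ideal. Thus $\fn$ is $\fz$ or a Heisenberg algebra, and $N/Z$ acts simply transitively on the extensions of $\chi_0$ to $\fn$. One of these extensions is fixed by $L$. Arguing as above, we are reduced to the action of $L$ on $\mathfrak l^*\simeq\mathfrak l$.

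Write $g_n=k_n\exp(Y_n)k_n'$ according to the Cartan decomposition, and suppose that $Y_n\to\infty$. Along a subsequence, $k_n'\to k'$ and $Y_n/\nor{Y_n}\to Y$. Then $k'y'$ lies in the parabolic subalgebra on which $\operatorname{ad}Y$ has nonpositive eigenvalues. Having compact centralizer, $k'y'$ is semisimple, so it lies in a Levi factor of this subalgebra. It therefore commutes with a conjugate of $Y$, which contradicts compactness.
\end{proof}

The following estimate is uniform over the whole group and over all intertwining operators. It prevents an element of $\cM$ from sending mass to infinity in phase space.

\begin{lemma}\label{local}
Let $y,y'\in\cY$, $z\in F_y$ and $z'\in F_{y'}$. Put $\delta(g)=\min\{1,\operatorname{dist}(g,G_y)\}$ if $y=y'$, and $\delta(g)=1$ otherwise. For every $K$, and all $T\in\cM$, $g\in G$ and $t\ge1$,
\[
\abs{\scal{T\rho(tz)f}{U_g\rho(tz')f'}}\le C_K\nor T\nor f_{2K}\nor{f'}_{2K}\,(1+t\delta(g))^{-K}.
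\]
\end{lemma}

\begin{proof}
Let $B(y,\varepsilon)$ denote a closed ball in $\fg^*$. There is $c>0$ such that $B(y,\varepsilon)$ and $gB(y',\varepsilon)$ are disjoint whenever $\varepsilon=c\delta(g)>0$. Otherwise they would meet for some $g_n$ and $\varepsilon_n=\delta(g_n)/n>0$. By Lemma~\ref{proper}, a subsequence of $(g_n)$ would converge. This forces $y=y'$ and the limit to lie in $G_y$, and then $\abs{g_ny-y}\le C\delta(g_n)/n$. This is impossible, because $G/G_y\to\fg^*$ is an immersion.

For $Y\in\fg$ we have
\[
\rho(tz)^{-1}\widehat Y\rho(tz)=t^2\scal yY+t\Op(\omega(Yz,\cdot))+\widehat Y .
\]
Hence $\psi=T\rho(tz)f$ satisfies $\nor{(\widehat Y-t^2\scal yY)^K\psi}\le C(t\abs Y)^K\nor T\nor f_{2K}$. By Chebyshev's inequality, the spectral component of $\psi$ for $\widehat Y$ outside the interval $t^2\scal{B(y,\varepsilon)}{Y}$ has norm at most $C(t\varepsilon)^{-K}\nor T\nor f_{2K}$. The constant does not depend on $Y$. Applying this with $\operatorname{Ad}(g^{-1})Y$ in place of $Y$, we get the analogous bound for the component of $U_g\rho(tz')f'$ outside $t^2\scal{gB(y',\varepsilon)}{Y}$.

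Take $\varepsilon=c\delta(g)$. The sets $B(y,\varepsilon)$ and $gB(y',\varepsilon)$ are compact, convex and disjoint, so some $Y\in\fg$ separates them strictly. For this $Y$ the two intervals are disjoint, and the corresponding spectral components are orthogonal. The estimate follows.
\end{proof}

Define $J_t:\cK\to L^2(\R^d)$ by $J_tf=\sum_{z\in F}\rho(tz)f_z$. These operators are uniformly bounded, and $J_t^*J_t\to I$ weakly. Since $\omega(z,Y^2z)=0$, we have
\[
t^2\omega(z,\exp(Y/t)z)=-2t\scal{\Phi(z)}Y+O(1/t).
\]
Hence, for $f\in\cK_y$, $h\in G_y$ and $Y\in\fg$,
\begin{equation}\label{blowup}
U_hJ_tf=J_tR(h)f,\qquad \nor{U_{\exp(Y/t)}J_tf-e^{2\pi it\scal yY}J_tR(Y)f}\to0 .
\end{equation}

Fix $m$ so large that $\nor g^{-m/2}$ is integrable on $G$. Take $D$ as in Proposition~\ref{finite}(i), with degree $r$ and leading symbol $p$, and put
\[
A_tf=\sum_{z\in F}\frac{D\rho(tz)f_z}{t^rp(z)},\qquad f\in\cK^\infty .
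\]
Then $A_tf=J_tf^t$, where $f^t\to f$ in $\cK^\infty$. Choose a complement $\mathfrak m_y$ of $\fg_y$ in $\fg$; it has dimension $2d$. Near $G_y$ we can write $g=h\exp Y$ with $h\in G_y$ and $Y\in\mathfrak m_y$, and we normalize the measures so that $dg=(1+O(\abs Y))\,dh\,dY$. For $f,f'\in\cK$ put
\[
E_0(f,f')=\sum_{y\in\cY}\int_{G_y}\int_{\mathfrak m_y}\scal{\,\cdot\,}{R(h)R(Y)f'_y}\,R(h)R(Y)f_y\,dY\,dh,
\]
where $f_y$ is the component of $f$ in $\cK_y$. By \eqref{moyal}, $E_0$ is a bounded sesquilinear map.

For each $y$ pick $z_0\in F_y$, and choose $f_y^\circ\in\cK_y^\infty$ so that the functions $\mu_{\kappa_{z_0z}}f^\circ_z$, $z\in F_y$, are orthogonal and have a common norm. By \eqref{moyal}, for suitable values of these norms the vector $f^\circ=\sum_yf_y^\circ$ satisfies $E_0(f^\circ,f^\circ)=I$. Consequently
\begin{equation}\label{fzero}
E_0(Xf^\circ,X'f^\circ)=XX'^*,\qquad X,X'\in\cN .
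\end{equation}

We can now prove the main result of this section.

\begin{theorem}\label{iso}
Every sequence of values of $t$ tending to $+\infty$ has a subsequence along which $J_t^*TJ_t$ has a weak limit $\sigma(T)$ for all $T\in\cM$. The map $\sigma$ is a $*$-isomorphism of $\cM$ onto $\cN$. Along the same subsequence,
\begin{equation}\label{Elimit}
\sigma\bigl(t^{2d}E(A_tf,A_tf')\bigr)\to E_0(f,f'),\qquad f,f'\in\cK^\infty .
\end{equation}
\end{theorem}

\begin{proof}
The subsequence exists because $\cM$ is finite dimensional. The map $\sigma$ is linear, unital and preserves adjoints. By Lemma~\ref{local} with $g=I$, the operator $\sigma(T)$ preserves each $\cK_y$. By \eqref{blowup} it commutes with the tangent representations. So $\sigma(\cM)\subset\cN$.

We first show that
\begin{equation}\label{faithful}
\sigma(T^*T)=0\quad\Longrightarrow\quad T=0 .
\end{equation}
The Weyl symbol of $T^*T$ is a $G$-invariant tempered distribution, so it is constant on each open orbit. For $z\in F$, pair it with $W_\varphi(\cdot-tz)$. Since the orbit of $z$ is an open cone, the constant on this orbit is $\lim_t\scal{T^*T\rho(tz)\varphi}{\rho(tz)\varphi}$. Thus \eqref{faithful} follows from Proposition~\ref{finite}(iii).

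Next, let $T\in\cM$, $f\in\cK^\infty$ and $f'\in\cK_y^\infty$, and consider the coefficient
\[
k_t(g)=\scal{TA_tf}{U_gA_tf'} .
\]
Outside a fixed neighborhood of $G_y$ it is uniformly $O(t^{-\infty})$, by Lemma~\ref{local}. It is also bounded by $Ct^a\nor g^{-m}$ for some $a$, by \eqref{star}. Taking the geometric mean, we find that $\abs{k_t}$ and $\abs{k_t}^2$ have integrals $O(t^{-\infty})$ there. Inside the neighborhood write $g=h\exp(Y/t)$. Lemma~\ref{local} gives $\abs{k_t(g)}\le C_K(1+\abs Y)^{-K}$, and \eqref{blowup} gives
\[
e^{2\pi it\scal yY}\,k_t(h\exp(Y/t))\to\scal{\sigma(T)f}{R(h)R(Y)f'} .
\]
We draw two conclusions. First, $\nor{V_{A_tf'}}^2=O(t^{-2d})$, by \eqref{schur}. Second, for $f_1,f_2\in\cK_y^\infty$, $f_3,f_4\in\cK^\infty$ and $T_1,T_2\in\cM$, dominated convergence yields
\[
t^{2d}\scal{E(A_tf_1,A_tf_2)T_1A_tf_3}{T_2A_tf_4}\to\scal{E_0(f_1,f_2)\sigma(T_1)f_3}{\sigma(T_2)f_4},
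\]
because the oscillating factors of the two coefficients in the integrand cancel.

By the first conclusion, the family $t^{2d}E(A_tf_1,A_tf_2)$ is bounded in $\cM$. By the second, every limit point $S$ of this family satisfies
\begin{equation}\label{sandwich}
\sigma(T_2^*ST_1)=\sigma(T_2)^*\,X\,\sigma(T_1),\qquad T_1,T_2\in\cM,
\end{equation}
with $X=E_0(f_1,f_2)$. By \eqref{fzero} and linearity, for every $X\in\cN$ there is $S\in\cM$ for which \eqref{sandwich} holds. Taking $T_1=T_2=I$, we see that $\sigma$ is onto.

Now let $S$ correspond to $X=I$. Then $\sigma(S)=I$, and the choice $T_1=I$, $T_2=S$ gives $\sigma(S^*S)=I$. Hence $\sigma((S-I)^*(S-I))=0$, and $S=I$ by \eqref{faithful}. So \eqref{sandwich} says that $\sigma$ is multiplicative. It is injective by \eqref{faithful}.

We have also proved \eqref{Elimit} when $f$ and $f'$ lie in the same $\cK_y^\infty$. Let finally $f\in\cK_y^\infty$ and $f'\in\cK_{y'}^\infty$ with $y\neq y'$. Let $P\in\cM$ be the central projection such that $\sigma(P)$ is the projection onto $\cK_y$. By the case just proved, $\nor{V_{A_tf}(I-P)}$ and $\nor{V_{A_tf'}P}$ are $o(t^{-d})$. Therefore
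\[
E(A_tf,A_tf')=(I-P)V_{A_tf}^*V_{A_tf'}+V_{A_tf}^*V_{A_tf'}P=o(t^{-2d}),
\]
which is \eqref{Elimit} in this case.
\end{proof}

\section{Admissible vectors}\label{AV}

We drop Assumption~\ref{H} and begin with the necessary conditions. The volume of $C\cap gC$ plays here the role that it has for homogeneous spaces in \cite{BK,MO}.

\begin{prop}\label{necessary}
\begin{enumerate}[(i)]
\item If $U$ is a finite direct sum of irreducible representations, then $\Omega$ is not empty.
\item If $\Omega$ is not empty and the Bessel vectors are dense, then $G_z$ is compact for every $z\in\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $\Omega$ is empty. By Section~\ref{alg} there are linearly independent semi-invariant polynomials $p,q$ with the same character $\chi$. For every $k$, the operators $T_j=\Op(p^jq^{k-j})$, $0\le j\le k$, are linearly independent and satisfy $U_gT_jU_g^{-1}=\chi(g)^kT_j$. The operator $(T_0,\dots,T_k):\cS\to L^2(\R^d)^{k+1}$ is closable. The partial isometry in the polar decomposition of its closure has $k+1$ linearly independent components, and they intertwine $(\chi/\abs\chi)^kU$ with $U$. If $U$ has $n$ irreducible summands, Schur's lemma gives $k+1\le n^2$. This fails for large $k$.

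(ii) For large $s$ we have $\abs{W_f(z)}\le C\nor f_s^2(1+\abs z)^{-2d-1}$. Hence
\[
\abs{\scal f{U_g\eta}}^2=\int W_f(gz)W_\eta(z)\,dz\le C\nor f_s^2\nor\eta_s^2\det(I+{}^tgg)^{-1/2},
\]
while $\abs{\scal\varphi{U_g\varphi}}^2=2^d\det(I+{}^tgg)^{-1/2}$. So the sesquilinear forms
\[
\beta_g(f,\eta)=\scal f{U_g\eta}/\scal\varphi{U_g\varphi}
\]
are uniformly bounded on $Q^s\times Q^s$. Their closure $\mathcal B$ for pointwise convergence is compact and metrizable. Let $\nu$ be the image on $\mathcal B$ of the measure $\abs{\scal\varphi{U_g\varphi}}^2dg$. Let $\mathcal B_\infty$ be the closed set of points all of whose neighborhoods have infinite $\nu$-measure. If $\beta\in\mathcal B_\infty$ and $\eta\in Q^s$ is a Bessel vector, then $\beta(\cdot,\eta)=0$, because $\beta\mapsto\beta(f,\eta)$ is continuous and lies in $L^2(\nu)$.

Let $u$ be given by Lemma~\ref{regularity} for this $s$, and let $p$ be its leading symbol. For $k\in C_c^\infty(G)$, the operator $uU(k)$ is bounded from $L^2(\R^d)$ to $Q^s$. It has the form $U(k')$ with $k'\in C_c^\infty(G)$, so it preserves Bessel vectors. By density, $\beta(f,uU(k)\eta)=0$ for all $\eta\in L^2(\R^d)$. Letting $k$ run through an approximate identity, we obtain
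\begin{equation}\label{killed}
\beta(f,u\eta)=0,\qquad \beta\in\mathcal B_\infty,\ f,\eta\in\cS .
\end{equation}

Suppose that some open orbit has noncompact stabilizers, and choose $z$ in it with $p(z)\ne0$. Let $C$ be a small open ball centered at $z$. For $w\in C$, the set $\{g:g^{-1}w\in C\}$ is open, nonempty and invariant under left translation by $G_w$, so it has infinite Haar measure. By Fubini's theorem, $\int_G\abs{C\cap gC}\,dg=\infty$. Since $\abs{\scal\varphi{U_g\varphi}}^2\ge c\abs{C\cap gC}$, the closure of $\{\beta_g:C\cap gC\neq\emptyset\}$ meets $\mathcal B_\infty$.

Shrinking $C$ and using compactness, we find $\beta\in\mathcal B_\infty$ and sequences with $\beta_{g_n}\to\beta$, $z_n\to z$ and $g_nz_n\to z$. The identity $\beta_g(\rho(gw)f,\rho(w)\eta)=\beta_g(f,\eta)$ passes to the limit, and gives $\beta(\rho(tz)f,\rho(tz)\eta)=\beta(f,\eta)$ for all $t$. By \eqref{killed},
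\[
0=\beta(\rho(tz)\varphi,u\rho(tz)\varphi)=\beta(\varphi,\rho(tz)^{-1}u\rho(tz)\varphi).
\]
As $\beta(\varphi,\varphi)=1$, the right-hand side is a polynomial in $t$ with leading coefficient $\overline{p(z)}\neq0$. This is a contradiction.
\end{proof}

We come to the main result. Choose representatives $(z_k,z_k')$, $k=1,\dots,c(G)$, for the $G_y$-orbits in the sets $F_y\times F_y$, and define the Gaussians
\[
\varphi_{k,t}=\rho(tz_k)\varphi,\qquad \varphi'_{k,t}=\rho(tz_k')\,\mu_{\kappa_{z_k'z_k}}\varphi .
\]
When $z_k=z_k'$ we take $\mu_I=I$, so that $\varphi'_{k,t}=\varphi_{k,t}$.

\begin{theorem}\label{calderon}
Suppose that $G$ has open orbits in $\R^{2d}$ and that their stabilizers are compact.
\begin{enumerate}[(i)]
\item The commutant of $U$ has dimension $c(G)$, and
\[
U\simeq\bigoplus_{y\in\cY}\ \bigoplus_\tau\,[\tau_y:\tau]\;\pi_{y,\tau}.
\]
Here $\tau$ runs over the irreducible constituents of $\tau_y$, $[\tau_y:\tau]$ is the multiplicity of $\tau$, and the $\pi_{y,\tau}$ are irreducible, square integrable and pairwise inequivalent. If $G_y$ fixes every point of $F_y$, then $y$ contributes one representation, with multiplicity $\abs{F_y}$.
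\item There is $t_0$ such that, for any $t\ge t_0$, a function $\eta\in L^2(\R^d)$ is admissible if and only if
\begin{equation}\label{equations}
\int_G\scal{\varphi_{k,t}}{U_g\eta}\scal{U_g\eta}{\varphi'_{k,t}}\,dg=\scal{\varphi_{k,t}}{\varphi'_{k,t}},\qquad k=1,\dots,c(G).
\end{equation}
\item For every $m$ there is an admissible vector $\eta\in C_c^\infty(\R^d)$ with $\abs{\scal\eta{U_g\eta}}\le C\nor g^{-m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (iii), where we may take $m$ large. Let $\cN_{\rm sa}$ be the real space of self-adjoint elements of $\cN$, and put $\iota(X)=Xf^\circ$. By \eqref{fzero}, $E_0(\iota X,\iota X)=X^2$ on $\cN_{\rm sa}$. The differential of $X\mapsto X^2$ at $I$ is invertible. By the inverse function theorem, every quadratic map of $\cN_{\rm sa}$ into itself that is close enough to $X\mapsto X^2$ takes the value $I$.

Approximate $\iota$ by a linear map $\iota'$ whose values have components in $C_c^\infty(\R^d)$. By \eqref{Elimit} and the continuity of $E_0$, the map
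\[
X\mapsto\sigma\bigl(t^{2d}E(A_t\iota'X,A_t\iota'X)\bigr)
\]
is close enough to $X\mapsto X^2$, for a suitable $\iota'$ and some large $t$. So $\eta=t^dA_t\iota'X$ is admissible for some $X$. It belongs to $D(C_c^\infty(\R^d))$, and its kernel decays by \eqref{star}.

By (iii), $U$ is contained in the left regular representation, so its irreducible summands are square integrable. The rest of (i) follows from Theorem~\ref{iso} and Proposition~\ref{structure}, since the commutant of a representation determines its multiplicities when it is finite dimensional.

For (ii), consider the functionals $\ell_{k,t}(T)=\scal{T\varphi_{k,t}}{\varphi'_{k,t}}$ on $\cM$. Along any subsequence as in Theorem~\ref{iso}, they converge to the coordinates of $\sigma(T)$ given by Proposition~\ref{structure}. The limits form a basis of $\cM^*$, and the sum of those with $z_k=z_k'$ is positive on $T^*T$ for every $T\neq0$. Both properties are open. Hence they hold for the $\ell_{k,t}$ themselves when $t\ge t_0$.

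An admissible vector satisfies \eqref{equations}, by polarization. Conversely, assume \eqref{equations}. The equations with $z_k=z_k'$ say that the corresponding $\varphi_{k,t}$ lie in the domain of the closed operator $V_\eta$. No nonzero projection in $\cM$ kills all these vectors, so their translates span a dense subspace, and $V_\eta$ is densely defined. Then $V_\eta^*V_\eta$ is affiliated with the finite dimensional algebra $\cM$, so it is bounded. Finally, \eqref{equations} says that $\ell_{k,t}(V_\eta^*V_\eta)=\ell_{k,t}(I)$ for all $k$. Thus $V_\eta^*V_\eta=I$.
\end{proof}

\begin{remark}
Admissibility imposes exactly $c(G)$ independent real conditions. Indeed, $E(T\eta,T\eta)=TT^*$ if $\eta$ is admissible and $T\in\cM$. Hence the differential of $\eta\mapsto E(\eta,\eta)$ at an admissible vector is onto the self-adjoint part of $\cM$, whose real dimension is $c(G)$.
\end{remark}

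\begin{theorem}\label{main}
For a connected algebraic subgroup $G$ of $Sp(d,\R)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $U$ is a finite direct sum of square integrable irreducible representations;
\item $G$ is reproducing and $U$ is a finite direct sum of irreducible representations;
\item $G$ is reproducing and has an open orbit in $\R^{2d}$;
\item $G$ has open orbits in $\R^{2d}$, and all of them have compact stabilizers.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{calderon}, (d) implies the other three statements. Under (a) the Bessel vectors are dense by \cite{DM}. Under (b) or (c) they are dense because an admissible vector is cyclic. In each case Proposition~\ref{necessary} gives (d).
\end{proof}

\subsection{Four dimensional groups, $d=2$}
We apply Theorem~\ref{calderon} to the groups (4D.1)--(4D.4) of \cite{ADDM}, taking the parameter of the last family rational so that the group is algebraic. All of them act freely on $\Omega$.

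\smallskip\noindent\emph{(4D.1).} Here $\Omega=\{x_1\xi_2\ne0\}$ consists of four orbits. The fibers of $\Phi$ are the pairs $\{\pm z\}$, and $z$ and $-z$ lie in different orbits. Hence $U\simeq2\pi_1\oplus2\pi_2$ and $c(G)=8$.

\smallskip\noindent\emph{(4D.2), directional wavelets.} Here $\Omega=\{x\ne0\}$ is one orbit, and $G_y=\{\pm I\}$ interchanges the two points of the fiber. Hence $U\simeq\pi_1\oplus\pi_2$ and $c(G)=2$.

\smallskip\noindent\emph{(4D.3), products of wavelets.} Here $\Omega=\{x_1\neq\pm x_2\}$ consists of four orbits, and each fiber has one point in each of them. Hence $U\simeq4\pi$ and $c(G)=16$.

\smallskip\noindent\emph{(4D.4), shearlets.} Here $\Omega=\{x_2\neq0\}$ consists of two orbits, and each fiber has one point in each of them. Hence $U\simeq2\pi$ and $c(G)=4$.

\smallskip
In each case $c(G)$ is the number of real equations found in \cite{ADDM}. The group (5.1) of that paper has open orbits with noncompact stabilizers, so Theorem~\ref{main} confirms that it is not reproducing.

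\subsection{A non-triangular group, $d=6$}
Write the points of $\R^{12}$ as $(x_0,X,\xi_0,\Xi,w)$. Here $x_0\in\R$ and the $2\times2$ matrix $X$ are position variables, $\xi_0$ and $\Xi$ are the dual variables, and $w$ ranges over a symplectic plane. Let $G=N\rtimes L$, where $N$ is generated by the seven Hamiltonians
\[
x_0^2,\qquad x_0X_{ij},\qquad x_0w_1,\qquad x_0w_2,
\]
and $L=\R_+\times\R_+\times SL(2,\R)$ acts by
\[
(a,b,h)(x_0,X,\xi_0,\Xi,w)=(ax_0,\,bhX,\,a^{-1}\xi_0,\,b^{-1}\,{}^th^{-1}\Xi,\,hw).
\]
The group $L$ acts simply transitively on each of the four components of $\{x_0\det X\ne0\}$. Over each such point $(x_0,X)$, the group $N$ acts simply transitively on the remaining variables. So there are four open orbits, with trivial stabilizers.

The Hamiltonians of $N$ determine $(x_0,X,w)$ up to a common sign, and those of $L$ then determine $(\xi_0,\Xi)$. The fibers of $\Phi$ are thus the pairs $\{\pm z\}$, with $z$ and $-z$ in different orbits. By Theorem~\ref{calderon}, $G$ is reproducing, $U\simeq2\pi_1\oplus2\pi_2$, and the admissible vectors are described by eight equations.

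As a module over $SL(2,\R)$, the phase space contains exactly five copies of $\R^2$. An invariant Lagrangian subspace would meet their sum in a submodule of dimension five, which cannot exist. Every closed normal subgroup of $G$ with compact quotient contains $SL(2,\R)$, so none of these subgroups preserves a Lagrangian subspace. Hence $G$ is not an extension by a compact group of any conjugate of a block triangular group, and the conjecture stated in the introduction of \cite{ABDD} fails for $d=6$.

\end{document}
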